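# Shortest Paths to Within a Constant in Power-Law Small-World Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that on $d$-dimensional small-world networks with uniformly placed shortcuts, the shortest-path length at separation $r$ behaves as $\min(r,r_c)$, with $r_c$ logarithmic in the system size $L$ (C. F. Moukarzel and M. Argollo de Menezes, *cond-mat/9905131*). Shortcut probabilities decaying as $r^{-\alpha}$ were left open there. We prove that on the lattice, for every $d$, every shortcut density and every $0\le\alpha<d$, the average shortest-path length is $\min(r,r_c)+O(1)$, with an explicit $r_c$ that is *independent* of $\alpha$. At Kleinberg's exponent $\alpha=d$ this law fails. We find its replacement, again up to $O(1)$, whenever $r$ is at least a power of $L$, and show that the characteristic length drops to $(\log L)^{1/d+o(1)}$. For all $0\le\alpha\le d$ we also obtain the diameter, with the exact coefficients of both $\log L$ and $(\log L)^{1/d}$.

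---

Watts and Strogatz [1] showed that a sparse set of random long-range bonds gives a regular lattice the short distances of a random graph. How these distances depend on the lattice separation of the endpoints determines whether such a system has a characteristic length [2,3].

We consider the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with its nearest-neighbor bonds, and write $|x-y|$ for the lattice ($\ell^1$) distance. Each pair $\{u,v\}$ of distinct sites is independently joined by a *shortcut* with probability $q(u-v)$, where

$$q(w)=\frac{p\,|w|^{-\alpha}}{\sum_{w'\neq0}|w'|^{-\alpha}},\qquad q(0)=0,\qquad 0\le\alpha\le d. \tag{1}$$

Thus $p>0$ is the mean number of shortcut-ends per site. All bonds have unit length, $\ell(x,y)$ is the shortest-path distance, and $\Lambda=\log L$.

For $\alpha=0$, Moukarzel and Argollo de Menezes [3,4] obtained $\ell\sim\min(r,r_c)$ with $r_c\sim p^{-1/d}\log(pL^d)$ from a continuum calculation of the mean spreading volume. Barbour and Reinert then found the limiting distribution of typical distances, for the continuum model in every dimension [5] and for the discrete ring [6]. They also bounded the time needed to cover the whole continuum system [7]. All of this concerns uniformly placed shortcuts.

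Less is known for $\alpha>0$. Simulations on rings with $\alpha<1$ were fitted by an $r_c$ in which $\log L$ has a coefficient proportional to $1-\alpha$ [8]. The exponent $\alpha=d$ is the one at which networks are navigable [9]. Martel and Nguyen [10] showed that the diameter of Kleinberg's model at this exponent is of order $\log L$, without determining the constant. Random walks on the model (1) have been studied as well [11,12]. Sharp leading-order distances are known in two related models of diverging degree: long-range percolation at $\alpha=d$ without the normalization in (1) [13], and first-passage percolation on a complete graph with $\alpha<d$ [14].

We address three questions for the whole range $0\le\alpha\le d$: *i)* what is $\ell(x,y)$, up to a bounded error, *ii)* how large is the worst-case distance $\ell_{\max}=\max_{x,y}\ell(x,y)$, and *iii)* at what separation do shortcuts begin to matter?

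A heuristic picture suggests the answer to the first question. Let an infection cross one bond per unit time, using shortcuts whose ends have density $a$. For each $z\in\mathbb Z^d$, a focus of infection creates on average $a$ new foci after a delay $1+|z|$. Their number therefore grows as $e^{\lambda t}$, where $\lambda=\lambda(a)$ is the positive root of

$$a\sum_{z\in\mathbb Z^d}e^{-\lambda(1+|z|)}=a\,e^{-\lambda}\coth^d(\lambda/2)=1. \tag{2}$$

For $\alpha<d$ most shortcuts span a finite fraction of the system, so the infection must fill a volume $L^d$ to reach a given distant site. For $\alpha=d$ the shortcuts shorter than $r$ have density $p\log r/\Lambda$, and they need only fill a volume $r^d$. This leads to the times

$$r_c=\frac{d\log L}{\lambda(p)},\qquad t(r)=\begin{cases} r_c & \text{for } \alpha<d,\\[4pt] \dfrac{d\log r}{\lambda(p\log r/\log L)} & \text{for } \alpha=d.\end{cases} \tag{3}$$

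We now state what will be proved. Fix $d$, $p$, $\alpha$ and $\theta\in(0,1)$, and let $L$ be large. Throughout, $c$ and $C$ are positive constants that may change from line to line and, unless stated otherwise, depend only on these four parameters.

*Let $r=|x-y|$ be arbitrary if $\alpha<d$, and at least $L^\theta$ if $\alpha=d$. Put $\ell_*=\min(r,t(r))$. Then for $1\le K\le\Lambda^2$,*

$$P\big(\ell(x,y)\le\ell_*-K\big)\le Ce^{-cK},\qquad P\big(\ell(x,y)\ge\ell_*+K\big)\le Ce^{-cK^d}. \tag{4}$$

Since $\ell\le dL$, it follows that the disorder average satisfies

$$\big|\langle\ell(x,y)\rangle-\min(r,t(r))\big|\le C. \tag{5}$$

*For every $0\le\alpha\le d$, with $o(1)$ tending to zero in probability,*

$$\ell_{\max}=\frac{d\log L}{\lambda(p)}+(1+o(1))\left(\frac{d\cdot d!\,\log L}{p}\right)^{1/d}. \tag{6}$$

*For $\alpha=d$ and $r\ge2$,*

$$\begin{aligned}&P(\ell(x,y)=r)\to1 &&\text{if } r^d\log r/\Lambda\to0,\\ &\ell(x,y)/r\to0\ \text{in probability} &&\text{if } r^d/\Lambda\to\infty.\end{aligned} \tag{7}$$

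To our knowledge (4) and (5) are new for all $\alpha>0$, and (6) is new even for $\alpha=0$. We first count paths, which gives (7) and the first bound in (4). We then prove a connection estimate between sets, from which the second bound in (4) and the diameter (6) follow.

We need a few elementary facts. From (1), for $w\ne0$ and $1\le R\le2dL$,

$$\begin{aligned}\alpha<d:&\quad cL^{-d}\le q(w)\le CL^{\alpha-d}|w|^{-\alpha},\\ \alpha=d:&\quad c\le\Lambda|w|^dq(w)\le C,\qquad p_R:=\sum_{|w|\le R}q(w)=\frac{p\log R+O(1)}{\Lambda}.\end{aligned} \tag{8}$$

The function $\lambda$ will only be evaluated on $I=[p\theta/2,2p]$. Differentiating (2) and using $\sinh\lambda\le\lambda\cosh\lambda<\lambda(1+\sinh\lambda)$, we find a constant $\kappa$ such that, on $I$,

$$0<\frac{a\lambda'(a)}{\lambda(a)}=\frac1{\lambda+d\lambda/\sinh\lambda}\le\kappa<1. \tag{9}$$

Hence $t(r)$ is nondecreasing and has a bounded derivative in $\log r$. In particular $t(r)=r_c+O(1)$ when $r$ is of order $L$. We also use Harris' inequality [15]: for independent bonds, two decreasing events are positively correlated, while an increasing and a decreasing event are negatively correlated.

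To count paths, call an oriented pair of distinct sites a *link*, and its displacement $w$ its *span*. A *route* from $u$ to $v$ consists of $k\ge0$ links, distinct as unordered pairs, joined to each other and to $u,v$ by shortest lattice *stretches* $z_0,\dots,z_k\in\mathbb Z^d$. Its length is $k+\sum|z_i|$. It is *open* if all its links are shortcuts, and $\ell(u,v)$ is the least length of an open route.

Let $N_k(s)$ count the sequences $(z_0,\dots,z_k)$ with $k+\sum|z_i|\le s$. By (2), $\pi_b(z)=be^{-\lambda(b)(1+|z|)}$ is a probability law. For independent $z_i$ with this law, the partial sums of $1+|z_i|$ visit any given integer with probability at most one. Summing this bound over route lengths gives

$$\sum_{k\ge0}b^kN_k(s)\le Ce^{\lambda(b)s},\qquad b\in I. \tag{10}$$

Let $q'$ be $q$ itself or, when $\alpha=d$, its restriction to some range of $|w|$, with total mass $a\in I$. Let $H(u,v,s)$ be the expected number of open routes from $u$ to $v$ with $k\ge1$, length at most $s$, and all spans in the support of $q'$. We always take $s\le2r_c$, so that $k\le C\Lambda$. Then

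$$H(u,v,s)\le\sum_{k\ge1}\ \sum_{k+\sum|z_i|\le s}q'^{\,*k}\Big(v-u-\sum_i z_i\Big). \tag{11}$$

Suppose $\alpha<d$, and choose $k_0\ge2$ with $\alpha k_0/(k_0-1)<d$. By (8), the density $L^dq/p$ has bounded norm of order $k_0/(k_0-1)$ under the uniform measure. Young's inequality gives $q^{*k}\le Cp^kL^{-d}$ for all $k\ge k_0$. The terms of (11) with $k<k_0$ are at most $\Lambda^C$ in number, and each is at most $CL^{\alpha-d}$. Therefore

$$H(u,v,s)\le Ce^{\lambda(p)s}L^{-d}+L^{-c}. \tag{12}$$

Suppose now $\alpha=d$. We have $q'\le C/\Lambda$, and $q'^{\,*k}\le a^{k-2}\sum_wq(w)^2\le Ca^k/\Lambda^2$ for $k\ge2$. Hence for all $u,v$,

$$H(u,v,s)\le Cs^{2d}/\Lambda+Ce^{\lambda(a)s}/\Lambda^2. \tag{13}$$

A better bound holds when $|u-v|\ge2s$. Classify routes by the power of two $R$ for which the longest span has $R/2<|w|\le R$. Since $\sum|w_i|\ge|u-v|/2$, we may multiply each term by $\exp(\sum|w_i|/R-|u-v|/2R)\ge1$.

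Given the stretches and the other spans, the longest span is fixed by the endpoints. It has $k$ possible positions, so it contributes at most $Ck/(\Lambda R^d)$. Each other span contributes

$$\sum_{|w|\le R}q'(w)e^{|w|/R}\le\sum_{|w|\le R}q'(w)+\frac2R\sum_{|w|\le R}|w|q(w)\le b_R+\frac C\Lambda,$$

where $b_R\in I$ is any number with $\sum_{|w|\le R}q'(w)\le b_R+O(1/\Lambda)$. Using $k\le C\Lambda$ and (10), we obtain

$$H(u,v,s)\le C\sum_RR^{-d}e^{-|u-v|/2R}e^{\lambda(b_R)s}. \tag{14}$$

The choice $b_R=a$ yields

$$H(u,v,s)\le Ce^{\lambda(a)s}|u-v|^{-d}\qquad\text{for } |u-v|\ge2s. \tag{15}$$

The first bound in (4) now follows. We may assume $K\le t(r)\le C\Lambda$. A route shorter than $r$ contains a link, so the probability in question is at most $H(x,y,t(r)-K)$ with $q'=q$. For $\alpha<d$, (12) bounds this by $Ce^{-cK}$. For $\alpha=d$, take $b_R=p\log\max(R,r)/\Lambda$ in (14). If $R\le r$ then $e^{\lambda(b_R)t(r)}=r^d$. If $R>r$ then (9) gives

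$$\lambda(b_R)t(r)\le d\log r\left(\frac{\log R}{\log r}\right)^{\kappa}\le d\log r+\kappa d\log\frac Rr.$$

Thus (14) is at most

$$Ce^{-cK}\Big[\sum_{R\le r}(r/R)^de^{-r/2R}+\sum_{R>r}(r/R)^{(1-\kappa)d}\Big]\le Ce^{-cK}.$$

Similar counting proves (7). Assume $r^d\log r=o(\Lambda)$, and consider open routes from $x$ to $y$ with $k\ge1$ and length at most $r$. Those whose spans are all at most $r^3$ have expected number at most $\sum_{k\ge1}(Cr^dp_{r^3})^k\to0$.

For a power of two $R>r^3$, put $\mu=(\log R)/6r$ and use $N_k(r)\le e^{\mu(r-k)}\coth^{d(k+1)}(\mu/2)$. Routes whose longest span lies in $(R/2,R]$ contribute at most

$$\frac{Cr}{\Lambda R^d}\,R^{1/6}\coth^{2d}(\mu/2)\sum_{k\ge1}\big[p_Re^{-\mu}\coth^d(\mu/2)\big]^{k-1}.$$

Here $\coth(\mu/2)\le1+2/\mu\le Cr$ and $p_R\le C\mu r/\Lambda$, so the bracket is at most $Cr^d/\Lambda=o(1)$. The sum over $R>r^3$ is then at most $Cr^{3/2-d}/\Lambda\to0$, which proves the first line of (7). For the second line, (8) shows that the lattice balls of radius $\varepsilon r$ around $x$ and $y$ are joined by a shortcut with probability at least $1-\exp(-c\varepsilon^{2d}r^d/\Lambda)$. In that case $\ell(x,y)\le2\varepsilon r+1$.

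We turn to the main step, which is to show that short routes exist.

*Let $A$ and $B$ be sets of $M\le\Lambda^{3d}$ sites each. If $\alpha=d$, assume that they lie within $r/10$ of $x$ and $y$ respectively, where $r=|x-y|\ge L^\theta$. Then the shortest-path distance between the two sets satisfies*

$$P\big(\ell(A,B)>t(r)+C\big)\le e^{-cM}. \tag{16}$$

Taking for $A$ and $B$ the lattice balls of radius $\lfloor K/3\rfloor$ around $x$ and $y$, and recalling that $\ell\le r$, gives the second bound in (4).

We prove (16) with a variant of Janson's inequality, obtained by the argument of Boppana and Spencer [16]. Order a finite family of routes, and let $O_i$ be the event that the $i$-th is open. Let $E_i$ be the event that no earlier route sharing a link with it is open, and $F_i$ the event that no other earlier route is open. Since $F_i$ is independent of $O_i$,

$$P(O_i\mid E_i\cap F_i)\ge P(O_i\cap E_i\mid F_i)=P(O_i)P(E_i\mid O_i\cap F_i)\ge P(O_i)P(E_i\mid O_i).$$

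The last step is Harris' inequality, conditionally on $O_i$. Multiplying the complementary probabilities gives

$$P(\text{no route of the family is open})\le\exp\Big(-\sum_iP(O_i)P(E_i\mid O_i)\Big). \tag{17}$$

To choose the family, put $n=L$ and $q'=q$ if $\alpha<d$. If $\alpha=d$, put $n=r$ and restrict $q$ to $R_0\le|w|\le2r$, where $R_0$ is a large constant to be fixed below. Write $\lambda=\lambda(a)$ and $T=\lfloor\lambda^{-1}\log(n^d/M)\rfloor$. By (8) and (9), $T$ is of order $\Lambda$ and exceeds $t(r)$ by at most a constant, which may depend on $R_0$.

A *chain* $\gamma$ is a route of length exactly $T$ whose links $(u_1,v_1),\dots,(u_k,v_k)$ have spans in the support of $q'$, and which starts at $u_1\in A$ and ends at $v_k\in B$. The ends of its links are its *stops*. The *time* $\tau(u)$ of a stop is the length of $\gamma$ up to $u$. Two stops are *separated* if a link lies between them along $\gamma$.

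A *detour* is a route with at least one link, with spans in the support of $q'$, that uses no link of $\gamma$ and is of one of three kinds:

- from a stop $u$ to a stop $v$, of length at most $\tau(v)-\tau(u)$;
- from $A$ to a stop $v$, of length at most $\tau(v)$;
- from a stop $u$ to $B$, of length at most $T-\tau(u)$.

The expected number of open detours is at most

$$D(\gamma)=\sum_{u,v}H(u,v,\tau(v)-\tau(u))+\sum_{x'\in A,\,v}H(x',v,\tau(v))+\sum_{u,\,y'\in B}H(u,y',T-\tau(u)), \tag{18}$$

where $u,v$ run over stops and $H=0$ for $s<1$. Call $\gamma$ *good* if:

- **(G1)** the lattice distance between any two separated stops exceeds their time difference;
- **(G2)** only the first stop lies in $A$, and only the last lies in $B$;
- **(G3)** $D(\gamma)\le C_0$, where $C_0$ is a sufficiently large constant.

The key observation is that *if $\gamma$ is good and none of its detours is open, then no other open chain shares a link with $\gamma$.* Let $\gamma'$ be an open chain sharing a link with $\gamma$. Cut it into the shared links and the pieces before, between and after them. Define the *gain* of each part as $\tau(\text{end})-\tau(\text{start})$, using the values $0$ and $T$ at the two extremities of $\gamma'$. The gains add up to $T$, and so do the lengths.

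No part has gain greater than its length:

- A shared link has length $1$ and gain $\pm1$.
- A piece containing a link is strictly longer than its gain, since otherwise it would be an open detour.
- An intermediate piece without links is at least as long as its gain. By (G1) it is strictly longer if its ends are separated.
- An initial or final piece without links is empty, and has zero gain by (G2).

Length and gain must therefore agree on every part. So $\gamma'$ uses only links of $\gamma$, and crosses them forward and consecutively from $u_1$ to $v_k$. That is, $\gamma'=\gamma$.

Detours are independent of the links of $\gamma$, and each is open with probability at most $1/2$. By Harris' inequality, the probability that none is open is at least $e^{-2D(\gamma)}\ge e^{-2C_0}$. Applying (17) to the good chains, we see that (16) follows from

$$\sum_{\gamma\ \text{good}}P(\gamma\text{ open})\ge cM. \tag{19}$$

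For use in checking (G3), note that at most two stops share any given time. Hence

$$\sum_{u,v}e^{\lambda(\tau(v)-\tau(u))}+M\sum_ve^{\lambda\tau(v)}+M\sum_ue^{\lambda(T-\tau(u))}\le CMe^{\lambda T}\le Cn^d. \tag{20}$$

To prove (19) we grow chains from both ends, as is usual for such problems [5]. Start at a uniform site of $A$, and alternate independent spans $w_1,w_2,\dots$ of law $q'/a$ with independent stretches $z_1,z_2,\dots$ of law $\pi_a$. If $\sum_{i\le m}(1+|z_i|)=s$ for some $m$, the first $m$ spans and stretches form a *half* of duration $s$.

A half of any given duration exists with probability at least $c$. Indeed, $X=1+|z_1|$ satisfies $P(X=j)\ge cP(X\ge j)$ for all $j\ge1$, and one conditions on the last partial sum below $s$. A particular half has probability $M^{-1}e^{-\lambda s}\prod q'(w_i)$.

Join a half of duration $s$ from $A$ to an independent half of duration $T-1-s$ from $B$ by a central link of span $w$. If the two halves have probabilities $P_A$ and $P_B$, and the result satisfies (G1) so that its links are distinct, then

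$$P(\gamma\text{ open})=M^2e^{\lambda(T-1)}q'(w)P_AP_B\ge cMn^dq'(w)P_AP_B. \tag{21}$$

Consider first $\alpha<d$, and take $s=\lfloor T/2\rfloor$. We may assume that the lattice distance between $A$ and $B$ exceeds $T$, since otherwise (16) is trivial. This settles the requirements of (G1) and (G2) that involve only $u_1$ and $v_k$. There are at most $\Lambda^C$ other requirements. Each excludes at most $\Lambda^C$ values of a sum containing a random span, and each value has probability at most $CL^{\alpha-d}$. So (G1) and (G2) fail with probability $o(1)$. Condition (G3) always holds, by (12) and (20). Since $L^dq(w)\ge c$, summing (21) gives (19).

For $\alpha=d$ short spans are common, and more care is needed. In what follows, $c$ and $C$ do not depend on $R_0$ once $L$ is large. Call a half from $A$, of duration at most $2T/3$, *admissible* if the following hold, for constants $\delta,\eta,C_1$ to be chosen. The definition for $B$ is symmetric.

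- **(a)** $|w_1|\ge r^{0.9}$ and $\sum|w_i|\le r/10$.
- **(b)** Every stop but the first is at least $r^{0.8}$ from $A$. Any two stops with more than $\delta\Lambda$ links between them are at least $r^{0.8}$ apart.
- **(c)** $Y=\sum e^{\lambda(\tau(v)-\tau(u))/2}(1+|u-v|)^{-d/2}\le\eta$, where the sum is over stops $u$ before $v$ with at least one and at most $\delta\Lambda$ links between them.
- **(d)** $Y'=\Lambda^{-1}\sum_ie^{\lambda|z_i|/2}\le C_1$.

We show that an admissible half exists with probability bounded below. A half involves at most $T$ spans. By (8), a span exceeds $\varepsilon r$ with probability at most $C\log(4/\varepsilon)/\Lambda$, and $P(|w_1|<r^{0.9})\to0.9$. Hence with probability at least $c(\varepsilon)>0$ we have $|w_1|\ge r^{0.9}$ and $|w_i|\le\varepsilon r$ for all $i\le T$. Given this event, $\sum_{i\le T}|w_i|$ has mean at most $C\varepsilon r$. Fix a small $\varepsilon$ and apply Markov's inequality. Since spans and stretches are independent, the half exists and satisfies (a) with probability at least some $c_1>0$, independent of $R_0$.

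For (b), the probability that $|w_i|\ge r^{0.9}$ and that a given sum containing $w_i$ falls within $r^{0.8}$ of a given point is at most $Cr^{-0.1d}$. The probability that more than $\delta\Lambda$ given spans are all shorter than $r^{0.9}$ is at most $0.95^{\delta\Lambda}$. There are at most $\Lambda^C$ cases to consider, so (a) holds while (b) fails with probability $o(1)$.

For (c), classify $m$ spans by the interval $(2^{j-1},2^j]$ containing the length of the longest one, and sum over that span first. The sum of $(1+|\cdot|)^{-d/2}$ over any $C2^{jd}$ sites is at most $C2^{jd/2}$. Thus, uniformly in $z$,

$$\Big\langle\big(1+|z+w_1+\dots+w_m|\big)^{-d/2}\Big\rangle\le\sum_{2^j\ge R_0}m\left(\frac{Cj}\Lambda\right)^{m-1}\frac{C2^{-jd/2}}\Lambda\le R_0^{-d/4}\left(\frac{Cm}\Lambda\right)^m,$$

where we used $\sum_jj^{m-1}2^{-jd/4}\le C^m(m-1)!$.

At most $4T$ pairs of stops have exactly $m$ links between them. Each such pair involves at most $m+1$ stretches, and $\langle e^{\lambda(1+|z_i|)/2}\rangle\le C$. Conditioning on the stretches, we obtain, for a small fixed $\delta$,

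$$\langle Y\rangle\le4T\,R_0^{-d/4}\sum_{1\le m\le\delta\Lambda}\left(\frac{Cm}\Lambda\right)^m\le CR_0^{-d/4},\qquad\langle Y'\rangle\le C.$$

Condition (c) implies $(1+|u-v|)^d\ge\eta^{-2}e^{\lambda(\tau(v)-\tau(u))}$ for each pair in the sum. Choose $\eta$ so small that this forces $|u-v|\ge2(\tau(v)-\tau(u))$. Then choose $R_0$ and $C_1$ so large that (c) and (d) each fail with probability at most $c_1/4$. An admissible half now exists with probability at least $c_1/4$.

Join two admissible halves, with $T/3\le s\le2T/3-1$. By (a), their stops lie within $r/4$ of $x$ and $y$ respectively. Together with (b) and (c), this gives (G1) and (G2). The nonzero terms of (18) fall into four groups:

- Terms joining the side of $x$ to the side of $y$ have a bounded sum, by (15) and (20).
- Terms covered by (b) are each at most $Cr^{2d/3-0.8d}$, by (15), and their sum is $o(1)$.
- Terms covered by (c) add up to at most $CY^2$ for each half, by (15).
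- Terms joining the two ends of one stretch add up to at most $C(Y'+Y'^2)$ for each half, by (13).

So (G3) holds as well. The central link has $r/2\le|w|\le3r/2$, whence $r^dq'(w)\ge c/\Lambda$. It is also the only link longer than $r/10$, so different values of $s$ give different chains. Summing (21) over admissible halves, and over the at least $c\Lambda$ values of $s$, gives (19). This completes the proof of (16), and of (4).

We now prove (6). As in sparse random graphs [17], the diameter is attained between two sites with unusually poor surroundings. Here these are the centers of shortcut-free regions, the "deserts" of [12]. Put

$$\rho=\tfrac12\,(d\cdot d!\,\Lambda/p)^{1/d},$$

so that a lattice ball of radius $\rho$ has $(1+o(1))d\Lambda/p$ sites. Fix $\varepsilon\in(0,1)$. Take two sites at distance $r_0=\lfloor L/2\rfloor$, and let $Q_1,Q_2$ be the balls of radius $r_0/20$ around them.

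For the lower bound, choose $L^{d-o(1)}$ sites in each $Q_i$, mutually at least $\Lambda^3$ apart. Call such a site *remote* if no shortcut has an end within distance $\rho'=\lfloor(1-\varepsilon)\rho\rfloor$ of it. This has probability at least $L^{-d(1-\varepsilon)^d-o(1)}$, so the expected number of remote sites diverges. Two such events share at most $C\Lambda^2$ pairs, each with $q\le C\Lambda^{-3d}$, so their joint probability is $1+o(1)$ times the product of their probabilities. By Chebyshev's inequality, the number of remote pairs in $Q_1\times Q_2$, divided by its mean, tends to one in probability.

For any pair of chosen sites in $Q_1\times Q_2$, (4) shows that their balls of radius $\rho'$ are within shortest-path distance $r_c-\varepsilon\rho$ with probability at most $C\Lambda^2e^{-c\varepsilon\rho}=o(1)$. By Harris' inequality, conditioning on remoteness does not increase this probability. Markov's inequality then shows that, with probability tending to one, some remote pair has its balls farther apart than this. A path must take $\rho'$ lattice steps to reach the boundary of each ball, so

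$$\ell_{\max}\ge r_c+2\rho'-\varepsilon\rho. \tag{22}$$

For the upper bound, let $h=\lfloor\varepsilon\rho\rfloor$ and fix an integer $J$. We claim that, with probability tending to one, the following holds for every site $x$ and each $Q_i$. *There are $J$ open routes from $x$, each with three links and length at most $(1+3\varepsilon)\rho+3$, whose last links end at sites of $Q_i$ more than $2h$ apart.*

To see this, let $S$ be the ball of radius $(1+\varepsilon)\rho$ around $x$. To *inspect* a site $u$, examine the pairs $\{u,v\}$ with $v$ more than $2h$ from $S$ and from all sites marked so far. If any of these pairs is a shortcut, mark one such $v$. In a first round, inspect the sites of $S$ one by one. In a second and a third round, inspect the balls of radius $h$ around the marks of the preceding round. In the third round, allow only $v\in Q_i$.

No pair is examined twice. At most $\Lambda^C$ sites are excluded for being too close, and by (8) they carry $q$-mass $o(1)$. Given the past, an inspection therefore fails with probability at most $e^{-p+o(1)}$ in the first two rounds, and succeeds with probability at least $c/\Lambda$ in the third. The first round yields fewer than $\beta\Lambda$ marks with probability at most

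$$\binom{|S|}{\lceil\beta\Lambda\rceil}e^{-(p-o(1))(|S|-\beta\Lambda)}.$$

Since $p|S|=(1+o(1))(1+\varepsilon)^dd\Lambda$, this is $o(L^{-d})$ for a small $\beta=\beta(\varepsilon)>0$. Each ball of radius $h$ has order $\Lambda$ sites. The second and third rounds thus inspect order $\Lambda^2$ and $\Lambda^3$ sites, and by the Chernoff bound each yields at least $c(\varepsilon)\Lambda^2$ marks, except with probability $e^{-c(\varepsilon)\Lambda^2}$. A union bound over $x$ proves the claim.

A *witness* for a pair $(x,y)$ is a list of $J$ routes of the kind just described from $x$ to $Q_1$, and $J$ from $y$ to $Q_2$, not necessarily open. The expected number of open witnesses is at most $(C\Lambda+12J)^{6J}$. Indeed, each successive link either repeats an earlier one, or starts at one of at most $C\Lambda$ sites and has total weight at most $p$ over its far end.

For a given witness, let $A$ and $B$ be the unions of the balls of radius $h$ around its endpoints in $Q_1$ and $Q_2$. Then (16) applies with $r=r_0$ and $M\ge cJ\varepsilon^d\Lambda$. Openness of the witness is an increasing event, and $\ell(A,B)>r_c+C$ is a decreasing one. By Harris' inequality, the probability that both occur for some pair and some witness is at most

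$$L^{2d}(C\Lambda+12J)^{6J}e^{-cJ\varepsilon^d\Lambda},$$

which tends to zero when $J$ is large enough. Hence, with probability tending to one,

$$\ell_{\max}\le r_c+2(1+4\varepsilon)\rho+C. \tag{23}$$

As $\varepsilon$ is arbitrary, (22) and (23) prove (6).

These results show how far the picture of [3] extends. For small $p$, (2) gives $\lambda(p)\simeq2p^{1/d}$, so $r_c$ has the $p^{-1/d}\log L$ form found there. By (5), the law $\min(r,r_c)$ is accurate to a bounded number of steps for all $\alpha<d$. The factor $1-\alpha$ fitted in [8], for a slightly different rule of drawing shortcuts, is therefore absent from the asymptotics of (1). The possibility of a positive threshold $p_c$, raised in [3], is excluded for all $\alpha\le d$.

At $\alpha=d$ the plateau disappears, since $t(r)$ is strictly increasing by (9). For small $p$,

$$t(r)\simeq\frac d2\,p^{-1/d}(\log r)^{1-1/d}(\log L)^{1/d}.$$

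By (7) the characteristic length still diverges with $L$, but only as $(\log L)^{1/d+o(1)}$. The diameter (6), in contrast, is the same for all $0\le\alpha\le d$. Deserts change its leading coefficient in one dimension, and give its first correction in higher dimensions.

Several questions remain. Our constants are not uniform as $p\to0$ or as $\alpha$ approaches $d$. For $\alpha=d$ we have not determined $\ell$ sharply in the range $(\log L)^{1/d}\ll r\le L^{o(1)}$. Finally, we have bounded the fluctuations of $\ell$ without identifying their limiting law, which for $\alpha=0$ is known in the settings of [5,6]. Finding that law at $\alpha=d$ is a natural next step.

---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] M. E. J. Newman and D. J. Watts, "Scaling and percolation in the small-world network model", cond-mat/9904419.

[3] C. F. Moukarzel and M. Argollo de Menezes, "Infinite characteristic length in small-world systems", cond-mat/9905131.

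[4] C. F. Moukarzel, Phys. Rev. E **60**, R6263 (1999).

[5] A. D. Barbour and G. Reinert, "Small worlds", cond-mat/0006001.

[6] A. D. Barbour and G. Reinert, "Discrete small world networks", Electron. J. Probab. **11**, 1234 (2006).

[7] A. D. Barbour and G. Reinert, "Asymptotic behaviour of gossip processes and small world networks", arXiv:1202.5895.

[8] C. F. Moukarzel and M. Argollo de Menezes, "Shortest paths on systems with power-law distributed long-range connections", cond-mat/0201083.

[9] J. Kleinberg, Nature **406**, 845 (2000).

[10] C. Martel and V. Nguyen, "Analyzing Kleinberg's (and other) small-world models", Proc. PODC 2004, p. 179.

[11] M. Dyer, A. Galanis, L. A. Goldberg, M. Jerrum and E. Vigoda, "Random walks on small world networks", ACM Trans. Algorithms **16** (2020).

[12] Z. Baran, J. Hermon, A. Šarković, A. Sly and P. Sousi, "Random walk on the small-world network model in 3 or more dimensions", arXiv:2609.12056.

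[13] T. Wu, "A sharp leading order asymptotic of the diameter of a long range percolation graph", arXiv:2211.16500, sharpening D. Coppersmith, D. Gamarnik and M. Sviridenko, math/0112029.

[14] R. van der Hofstad and B. Lodewijks, "Long-range first-passage percolation on the torus", arXiv:2311.16088.

[15] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[16] R. Boppana and J. Spencer, J. Combin. Theory Ser. A **50**, 305 (1989); S. Janson, Random Struct. Algorithms **1**, 221 (1990).

[17] D. Fernholz and V. Ramachandran, Random Struct. Algorithms **31**, 482 (2007); O. Riordan and N. Wormald, "The diameter of sparse random graphs", arXiv:0808.4067.
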